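# QUANTUM COHOMOLOGY OF PROJECTIVE BUNDLES OVER $\mathbb P^n$ WITHOUT EXCESS INTERSECTION

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The quantum cohomology of a Fano manifold is defined by counting rational curves. On a projective bundle over $\mathbb P^n$, these curves often move in families of more than the expected dimension. Batyrev [2] proposed a presentation of the quantum cohomology of toric manifolds, and such families are the main obstacle to proving it.

Qin and Ruan [13] proved Batyrev's formula for a range of split bundles over $\mathbb P^n$. They identified an obstruction bundle, integrated its Euler class by Schubert calculus, and compared generating functions. Givental [5] obtained the formula for all toric Fano manifolds from his mirror theorem, which rests on virtual localization. Later proofs use the Seidel representation (McDuff and Tolman [12]) or equivariant shift operators (Iritani [7]). Both tools are constructed from the Gromov–Witten theory of auxiliary fibrations. For direct arguments in restricted cases, see Ancona and Maggesi [1] and Kresch [10]. Strangeway [17] uses associativity to reconstruct the ring for certain Fano bundles, taking the invariants along both extremal rays as input.

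In this paper we show that, for split bundles over $\mathbb P^n$, the contribution of the obstructed families never has to be computed. One of Batyrev's two relations is easy, and it forces the other up to a constant. The constant is the number of solutions of an interpolation problem for polynomials in one variable. We use no obstruction bundle, localization or Seidel representation.

Let $V$ be a bundle of rank $r\ge2$ over $\mathbb P^n$, $n\geq 1$, and let $\pi:X=\mathbb P(V)\to\mathbb P^n$ be the bundle of its rank-one quotients. Write $h$ for the pull-back of the hyperplane class and $\xi$ for the tautological class, and regard the Chern classes $c_i$ of $V$ as integers. Then $-K_X=(n+1-c_1)h+r\xi$, and

$$H^*(X;\mathbb Z)=\mathbb Z[h,\xi]/(h^{n+1},R),\qquad R=\sum_{i=0}^r(-1)^ic_ih^i\xi^{r-i}.\tag{1.1}$$

For Fano $X$, let $H^*_\omega(X;\mathbb Z)$ be the small quantum cohomology ring in which a curve class $A$ has weight $e^{tK_X(A)}$. *From now on, products and powers of cohomology classes are quantum products*, and the cup product is written $\cup$. The main theorem is the following.

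**Theorem A.** *Let $V=\bigoplus_{i=1}^r\mathcal O(m_i)$ with all $m_i\ge1$ and $c_1=\sum m_i\le n+r$. Then $H^*_\omega(X;\mathbb Z)$ has generators $h,\xi$ and defining relations*

$$h^{n+1}=\prod_{i=1}^r(\xi-m_ih)^{m_i-1}\cdot e^{-t(n+1+r-c_1)},\qquad \prod_{i=1}^r(\xi-m_ih)=e^{-tr}.$$

Theorem A of [13] assumes $c_1<\min(2r,(n+1+2r)/2,(2n+2+r)/2)$. The second of these bounds already implies $c_1\le n+r$. After a twist making $\min m_i=1$, our hypothesis says exactly that $X$ is Fano.

The same interpolation problem gives short proofs of the other two results stated in the introduction of [13].

**Theorem B.** *Let $V$ be ample. Suppose that $c_1\le n$, or that $c_1\le n+r$ and $V(-1)$ is nef.*

(i) *There are integers $a_{i,j},b_{i,j}$ such that $H^*_\omega(X;\mathbb Z)$ has generators $h,\xi$ and defining relations*

$$h^{n+1}=\sum_{i+j\le c_1-r}a_{i,j}h^i\xi^je^{-t(n+1-i-j)},\qquad R=e^{-tr}+\sum_{i+j\le c_1-n-1}b_{i,j}h^i\xi^je^{-t(r-i-j)}.$$

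(ii) *If $c_1<2r$, then $a_{0,c_1-r}=1$.*

**Proposition C.** *For $V=T_{\mathbb P^n}$ with $n\ge2$, the defining relations are $h^{n+1}=\xi e^{-tn}$ and $R=(1+(-1)^n)e^{-tn}$.*

The statements are known, and only the proof is offered as new. It has two ingredients. The first is the observation of Givental and Kim [6] that the relations of quantum cohomology are closed under a Poisson bracket. The idea that one relation can control the others comes from the work of Kim [8] and Mare [11] on flag manifolds, where it is carried out with the commuting quantum Toda operators. The second ingredient is Batyrev's count of maps meeting the toric divisors at prescribed points ([2]; see also [10, §2]). Batyrev's approach also requires that no other curve class contributes. We use the count only to fix two constants, so we do not need that vanishing. The step which we have not found in the literature is Proposition 4.3.

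Section 2 recalls the formal properties of the quantum product, and Section 3 contains the count. Theorem A is proved in Section 4. Sections 5 and 6, which it does not use, prove Theorem B and Proposition C.

## 2. Relations in quantum cohomology

Assume that $X$ is Fano. All degrees are complex degrees. Let $\Lambda$ be the semigroup ring over $\mathbb Z$ of effective curve classes, including $0$, with basis $q^A$ and grading $\deg q^A=-K_X(A)$. Put $QH=H^*(X;\mathbb Z)\otimes\Lambda$. The substitution $q^A=e^{tK_X(A)}$ turns a presentation of $QH$ into one of $H^*_\omega(X;\mathbb Z)$.

Put $\eta=\xi-h$, and let $A_1,A_2$ be the basis of $H_2(X;\mathbb Z)$ dual to $\eta,h$. Thus $A_1$ is the class of a line in a fiber. With $q_i=q^{A_i}$ we have

$$q^A=q_1^{\eta(A)}q_2^{h(A)},\qquad\deg q_1=r,\qquad\deg q_2=n+1+r-c_1.$$

When $\eta$ is nef and $c_1\le n+r$, as in Theorem A, we enlarge $\Lambda$ to $\mathbb Z[q_1,q_2]$.

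We use three standard properties of genus-zero Gromov–Witten invariants [3, 4, 9]. We state them for stable maps. For Fano manifolds the invariants agree with the integer-valued symplectic ones [14, 15].

**(Q1)** The quantum product makes $QH$ a graded, commutative and associative $\Lambda$-algebra with unit $1$. Modulo the ideal $\Lambda_+$ of elements of positive degree, it is the cup product.

**(Q2)** (Divisor axiom.) For a divisor class $D$ and $\alpha\in H^*(X)$,

$$D\cdot\alpha=D\cup\alpha+\sum_{A\ne0}D(A)\,q^AS_A(\alpha),$$

where $S_A(\alpha)=\mathrm{ev}_{2*}(\mathrm{ev}_1^*\alpha\cap[\overline M_{0,2}(X,A)]^{\rm vir})$. In particular, $S_A([Z])=0$ if no curve of class $A$ meets the subvariety $Z$.

**(Q3)** (Composition law.) Fix distinct points $x_1,\dots,x_k\in\mathbb P^1$, $k\ge3$. Let each of $B_1,\dots,B_k$ be a point or an effective divisor of $X$, with total codimension $\dim X-K_X(A)$. The coefficient of $q^A$ in $\int_X[B_1]\cdots[B_k]$ is the virtual number of stable maps of class $A$ whose pointed domain stabilizes to $(\mathbb P^1,x_1,\dots,x_k)$ and which send the $j$-th marking into $B_j$.

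This number is $1$ if there is exactly one such map $f$, its domain is $\mathbb P^1$, and it is *transverse*. The last condition means that $H^1(f^*T_X)=0$ and that no nonzero section of $f^*T_X$ is tangent to $B_j$ at $x_j$ for all $j$.

The first lemma is a case of a theorem of Siebert and Tian [16].

**Lemma 2.1.** *The monomials $h^i\xi^j$ with $i\le n$ and $j<r$ form a $\Lambda$-basis of $QH$. If $F,G\in\Lambda[h,\xi]$ are homogeneous, vanish in $QH$, and reduce to $R,h^{n+1}$ modulo $\Lambda_+$, then $QH=\Lambda[h,\xi]/(F,G)$.*

*Proof.* By (1.1), these monomials span both $QH$ and $\Lambda[h,\xi]/(F,G)$ modulo $\Lambda_+$. By induction on degree, they span both over $\Lambda$. Since $QH$ is free of rank $r(n+1)$, they are a basis of it. Hence the natural map $\Lambda[h,\xi]/(F,G)\to QH$ is bijective. $\square$

Next we prove the observation of Givental and Kim in the form we need. Suppose that $\Lambda=\mathbb Z[q_1,q_2]$. Write $p_1=\eta$, $p_2=h$ and $\theta_i=q_i\,\partial/\partial q_i$.

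**Lemma 2.2.** *If $F,G\in\mathbb Z[q_1,q_2,p_1,p_2]$ vanish in $QH$, then so does*

$$\{F,G\}=\sum_{i=1}^2\Big(\frac{\partial F}{\partial p_i}\,\theta_iG-\frac{\partial G}{\partial p_i}\,\theta_iF\Big).$$

*Proof.* Let $\theta_i$ act on $QH=H^*(X;\mathbb Z)\otimes\Lambda$ through the second factor, and let $M_i$ be quantum multiplication by $p_i$. By (Q1), $[M_1,M_2]=0$. By (Q2), $[\theta_i,M_j]=\sum_A p_i(A)p_j(A)q^AS_A$ is symmetric in $i$ and $j$. So the operators $\nabla_i=M_i+z\theta_i$ on $QH[z]$ commute.

For any polynomial $F$, let $\widehat F=F(q,\nabla)$, with the $q$'s written on the left. Modulo $z$, this is quantum multiplication by $F$. Since $[\nabla_i,q_j]=z\delta_{ij}q_j$, the Leibniz rule gives

$$[\widehat F,\widehat G]\equiv z\,\widehat{\{F,G\}}\pmod{z^2}.$$

If $F$ and $G$ vanish in $QH$, then $\widehat F$ and $\widehat G$ are divisible by $z$, so the left side is divisible by $z^2$. Apply both sides to $1$, divide by $z$, and set $z=0$. $\square$

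## 3. Calculation of a Gromov–Witten invariant

Let $W=\bigoplus_{i=1}^s\mathcal O_{\mathbb P^1}(k_i)$ with $s\ge2$. A section of $\mathbb P(W)\to\mathbb P^1$ of *degree* $m$ is given by a surjection $W\to\mathcal O(m)$. Equivalently, it is a tuple $y=[y_1:\dots:y_s]$ of forms $y_i\in H^0(\mathcal O(m-k_i))$ with no common zero.

Fix $m\ge\max k_i$ and disjoint sets $\Sigma_i\subset\mathbb P^1\setminus\{\infty\}$ with $|\Sigma_i|=m-k_i$. Fix also a point $w$ over $\infty$ all of whose coordinates are nonzero. We impose a condition at each point of $\{\infty\}\cup\bigcup\Sigma_i$:

$$y(\infty)=w,\qquad y_i(x)=0\quad\text{for }x\in\Sigma_i.\tag{3.1}$$

**Lemma 3.2.** (i) *Exactly one section of degree $m$ satisfies (3.1). Its normal bundle $N$ has $H^1(N)=0$, and no nonzero element of $H^0(N)$ preserves (3.1) to first order.*

(ii) *A section of degree $m-b$ with $b>0$ violates (3.1) at more than $b$ points.*

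*Proof.* (i) Each $y_i$ must be nonzero with zero set $\Sigma_i$, and $w$ fixes the ratios of the remaining scalars. These forms have no common zero, since $\Sigma_1\cap\Sigma_2=\emptyset$. The Euler sequence

$$0\to\mathcal O\xrightarrow{\,y\,}\bigoplus_i\mathcal O(m-k_i)\to N\to0$$

shows that $H^1(N)=0$ and that $H^0(N)$ consists of tuples $(\dot y_i)$ modulo $y$. If such a tuple preserves (3.1), then $\dot y_i$ vanishes on $\Sigma_i$, so $\dot y_i=\lambda_iy_i$. The condition at $\infty$ makes all the $\lambda_i$ equal.

(ii) A nonzero $y_i$ now has at most $|\Sigma_i|-b$ zeros, so it causes at least $b$ violations in $\Sigma_i$. If all the $y_i$ are nonzero, there are at least $sb>b$ violations. Otherwise the condition at $\infty$ fails, and any one nonzero $y_i$ gives $b$ more. $\square$

We apply the lemma first in the base of $X$ and then in the fibers. For $d\in\{0,1\}$, define $g:\mathbb P^1\to\mathbb P^n$ by

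$$g(u)=[1:\dots:1]\quad(d=0),\qquad g(u)=[u:u-1:\dots:u-n]\quad(d=1).$$

This is the section of Lemma 3.2 (i) for the trivial bundle of rank $n+1$ and degree $d$. The conditions are $g(\infty)=[1:\dots:1]$ and, when $d=1$, that $g(j)$ lies in the coordinate hyperplane $H_j$ for $0\le j\le n$.

Write $g^*V=\bigoplus_{i=1}^r\mathcal O(k_i)$ and let $m\ge\max(1,k_1,\dots,k_r)$. Choose $w$ and $\Sigma_i$ as above for this bundle, with the $\Sigma_i$ avoiding $0,\dots,n$. For each $x\in\Sigma_i$, let $B_x$ be an effective divisor of $X$ whose scheme-theoretic intersection with the fiber over $g(x)$ is the hyperplane $y_i=0$. Let $\mathrm{pt}$ denote the class of a point of $X$.

**Proposition 3.3.** *Let $A$ be the class with $h(A)=d$ and $\xi(A)=m$. Then the coefficient of $q^A$ in*

$$\int_X\mathrm{pt}\cdot h^{(n+1)d}\cdot\prod_{x\in\bigcup\Sigma_i}[B_x]$$

*is $1$.*

*Proof.* We use (Q3). The constraints are the image of $w$ in $X$ at $\infty$, the divisor $B_x$ at $x$, and, when $d=1$, the divisor $\pi^{-1}(H_j)$ at $j$. Their total codimension is $\dim X+(n+1)d+rm-dc_1=\dim X-K_X(A)$.

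Let $f$ be a stable map as in (Q3). Its domain is a main component $\mathbb P^1$ with trees attached at distinct points. Each marking lies at its prescribed point or on the tree attached there. A tree carries at most one marking, so by stability it is not contracted by $f$.

Let $b$ be the total $h$-degree of the trees. On the main component, $\pi f$ has degree $d-b$. It can violate the conditions defining $g$ only where a tree of positive $h$-degree is attached, hence at no more than $b$ points. By Lemma 3.2, $b=0$ and $\pi f=g$ on the main component.

Every tree therefore lies in a fiber and has positive $\xi$-degree. Let $b'$ be the sum of these degrees. The main component is a section of $\mathbb P(g^*V)$ of degree $m-b'$ which violates (3.1) at no more than $b'$ points. By Lemma 3.2 again, $b'=0$. So there are no trees, and $f$ is given by the section of Lemma 3.2 (i). Conversely, that section meets all the constraints.

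Finally, consider the exact sequence $0\to N\to f^*T_X\to g^*T_{\mathbb P^n}\to0$. Lemma 3.2 (i) applies to both outer terms, so $H^1(f^*T_X)=0$. It also shows that a section of $f^*T_X$ tangent to the constraints maps to zero in $g^*T_{\mathbb P^n}$, and then vanishes as a section of $N$. Thus $f$ is transverse. $\square$

## 4. Proof of Theorem A

Put $a_i=m_i-1$, ordered so that $0\le a_1\le\dots\le a_r$, and put $a=\sum a_i\le n$. The classes $h$ and $\eta$ are nef, and $\xi=h+\eta$ is ample. Hence $-K_X=(n+1-a)h+r\eta$ is ample. We work over $\Lambda=\mathbb Z[q_1,q_2]$, where $\deg q_1=r$ and $\deg q_2=n+1-a$.

The splitting of $V$ defines coordinate divisors $D_1,\dots,D_r$ of classes $\eta-a_ih$. They meet transversally and have no common point. Define polynomials

$$R=\prod_{i=1}^r(\eta-a_ih),\qquad E=\prod_{i=1}^r(\eta-a_ih)^{a_i}.$$

The first is the polynomial $R$ of (1.1). By Lemma 2.1, it suffices to prove that $R=q_1$ and $h^{n+1}=q_2E$ in $QH$.

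In Proposition 3.3 we may take $k_i=dm_i$ and $B_x=D_i$ for $x\in\Sigma_i$. The choices $(d,m)=(0,1)$ and $(d,m)=(1,m_r)$ give

$$[q_1]\int_X\mathrm{pt}\cdot R=1,\qquad[q_1^{a_r}q_2]\int_X\mathrm{pt}\cdot h^{n+1}\prod_i(\eta-a_ih)^{a_r-a_i}=1,\tag{4.1}$$

where the brackets denote coefficients. We begin with the easy relation; compare [13, Proposition 5.19] and [1].

**Proposition 4.2.** *In $QH$ we have $R=q_1$.*

*Proof.* Let $Z_i=D_1\cap\dots\cap D_i$, so that $Z_0=X$ and $Z_r=\emptyset$. We claim that

$$[D_i]\cdot[Z_{i-1}]\equiv[Z_i]\pmod{q_1}.$$

In (Q2), only classes $A\neq0$ with $\eta(A)=0$ matter. If $a_i=0$, then $D_i(A)=0$. Suppose that $a_i>0$. Each component $C$ of a curve of class $A$ has $\eta(C)=0$ and $h(C)>0$, so $D_j(C)<0$ for all $j\ge i$. Thus the curve lies in $D_i\cap\dots\cap D_r$ and misses $Z_{i-1}$. Hence $S_A([Z_{i-1}])=0$, which proves the claim.

It follows that $R$ is divisible by $q_1$ in $QH$. Both have degree $r$, so $R$ is an integer multiple of $q_1$. The integer is $1$ by (4.1). $\square$

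We now show that this relation determines the other one up to a constant.

**Proposition 4.3.** *In $QH$ we have $h^{n+1}=c\,q_2E$ for some integer $c$.*

*Proof.* By (Q2), multiplication by $h$ is the cup product modulo $q_2$. So $h^{n+1}$ is divisible by $q_2$ in $QH$. Since $q_1=R$, the ring $QH$ is generated by $h,\eta,q_2$. Hence there is a homogeneous relation of degree $n+1$ of the form

$$G=\sum_{d\ge0}G_d(h,\eta)\,q_2^d,\qquad G_0=h^{n+1}.$$

By Lemma 2.1, the relations $R-q_1$ and $G$ define $QH$. Eliminating $q_1$ gives $QH=\mathbb Z[h,\eta,q_2]/(G)$.

By Lemma 2.2, the polynomial $\{R-q_1,G\}=q_1\,\partial_\eta G+(\partial_hR)\,\theta_2G$ vanishes in $QH$. Replacing $q_1$ by $R$, we obtain an identity of polynomials

$$R\,\partial_\eta G+(\partial_hR)\,\theta_2G=LG\qquad\text{for some }L\in\mathbb Z[h,\eta,q_2].\tag{4.4}$$

The degree in $q_2$ of the left side is at most that of $G$, so $L$ does not involve $q_2$. At $q_2=0$ the identity reads $0=Lh^{n+1}$. Therefore $L=0$.

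Logarithmic differentiation gives

$$-\frac{\partial_hR}{R}=\sum_i\frac{a_i}{\eta-a_ih}=\frac{\partial_\eta E}{E}.$$

So the coefficient of $q_2^d$ in (4.4) says that $\partial_\eta(G_d/E^d)=0$, that is, $G_d\in\mathbb Q(h)\,E^d$. In particular, a nonzero $G_d$ has degree $da$ in $\eta$. Its total degree, however, is

$$n+1-d(n+1-a)=da-(d-1)(n+1).$$

Hence $G_d=0$ for $d\ge2$, and $G_1$ is a constant multiple of $E$. The constant is an integer because $E$ is monic in $\eta$. $\square$

*Proof of Theorem A.* By Propositions 4.3 and 4.2,

$$h^{n+1}\prod_i(\eta-a_ih)^{a_r-a_i}=c\,q_2R^{a_r}=c\,q_1^{a_r}q_2.$$

The second formula in (4.1) gives $c=1$. By Lemma 2.1,

$$QH=\mathbb Z[h,\xi,q_1,q_2]/(R-q_1,\ h^{n+1}-q_2E).$$

Now set $q_1=e^{-tr}$ and $q_2=e^{-t(n+1+r-c_1)}$. $\square$

## 5. Proof of Theorem B

Put $\nu=n+1+r-c_1$. Then

$$-K_X=(n+1-c_1)h+r\xi=\nu h+r\eta.$$

Use the first expression if $c_1\le n$, and the second if $c_1\le n+r$ and $\eta$ is nef. In both cases $X$ is Fano, and an effective class $A$ with $h(A)>0$ has $\deg q^A\ge\nu$, with equality only for $A=A_2$. The effective classes with $h(A)=0$ are the multiples of $A_1$.

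Let $J_k\subset QH$ be the ideal generated by the $q^A$ with $h(A)\ge k$. By (Q2), both $h^{n+1}$ and $\mathrm{pt}\cdot h$ lie in $J_1$. Choose $l$ such that $V(l)$ is globally generated. Every hyperplane in a fiber is then cut out by a divisor of class $\xi+lh$. So in Proposition 3.3 we may take all the $B_x$ in this class.

(i) By (1.1), Lemma 2.1 and the grading, there are relations

$$h^{n+1}=\sum_{h(A)>0}q^AP_A(h,\xi),\qquad R=\kappa q_1+\sum_{h(A)>0}q^AQ_A(h,\xi),\tag{5.1}$$

and they define $QH$. Here $\kappa\in\mathbb Z$, and $P_A,Q_A$ are homogeneous integral combinations of the basis monomials. Their degrees are at most $n+1-\nu=c_1-r$ and $r-\nu=c_1-n-1$ respectively. Since $\mathrm{pt}\cdot h\in J_1$,

$$\mathrm{pt}\cdot(\xi+lh)^r\equiv\mathrm{pt}\cdot\xi^r\equiv\mathrm{pt}\cdot R\equiv\kappa q_1\,\mathrm{pt}\pmod{J_1}.\tag{5.2}$$

Proposition 3.3 with $(d,m)=(0,1)$ gives $\kappa=1$. Substituting $q^A=e^{tK_X(A)}$ in (5.1) proves (i).

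(ii) Let $c_1<2r$. The restriction of $V$ to a line then has a summand $\mathcal O(1)$, so $A_2$ is effective. Any other effective class with $h(A)=1$ has $\deg q^A\geq\nu+r>n+1$. Hence $h^{n+1}\equiv q_2P_{A_2}$ modulo $J_2$. Moreover, $a_{0,c_1-r}$ is the coefficient of $\xi^{c_1-r}$ in $P_{A_2}$. For large $m$, the fact that $\mathrm{pt}\cdot h\in J_1$ and (5.2) give

$$\mathrm{pt}\cdot h^{n+1}(\xi+lh)^{rm-c_1}\equiv a_{0,c_1-r}\,q_2\,\mathrm{pt}\cdot\xi^{r(m-1)}\equiv a_{0,c_1-r}\,q_1^{m-1}q_2\,\mathrm{pt}\pmod{J_2}.$$

Proposition 3.3 with $d=1$ now gives $a_{0,c_1-r}=1$. $\square$

## 6. An example

We prove Proposition C. For $V=T_{\mathbb P^n}$, the Euler sequence identifies $X$ with the divisor $\sum x_jy_j=0$ in $\mathbb P^n\times\mathbb P^n$, and $h,\eta$ with the two hyperplane classes. So Section 5 applies, with $\deg q_1=\deg q_2=n$. Since $c_i=\binom{n+1}{i}$ for $i\le n$, we have the polynomial identity

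$$\xi R=\eta^{n+1}+(-1)^nh^{n+1}.\tag{6.1}$$

By (5.1), $R=q_1+bq_2$ in $QH$ for some integer $b$. Exchanging the two factors of $\mathbb P^n\times\mathbb P^n$ interchanges $h$ with $\eta$ and $q_1$ with $q_2$. It fixes $\xi$, so by (6.1) it multiplies the polynomial $R$ by $(-1)^n$. Hence $b=(-1)^n$, and (6.1) becomes

$$\eta^{n+1}-q_1\xi=(-1)^{n+1}(h^{n+1}-q_2\xi)\qquad\text{in }QH.$$

By (Q2), the left side is divisible by $q_1$ and the right side by $q_2$. Since $QH$ is free over $\mathbb Z[q_1,q_2]$, both are divisible by $q_1q_2$. This has degree $2n>n+1$, so both sides vanish. Thus

$$h^{n+1}=q_2\xi,\qquad R=q_1+(-1)^nq_2.$$

Lemma 2.1 and the substitution $q_1=q_2=e^{-tn}$ complete the proof. $\square$
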